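\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bin}{\operatorname{Binom}}
\newcommand{\eps}{\varepsilon}

\title{Critical Windows for Cyclic Cellular Automata and Greenberg--Hastings Models on Regular Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the cyclic cellular automaton (CCA) and the Greenberg--Hastings model (GHM) with $\kappa\ge3$ colors and threshold $\theta\ge2$, started from a uniformly random coloring of the $(d+1)$-regular tree. Put $\lambda=d/\kappa$. We prove that, for an absolute constant $C$, CCA fixates if $\theta\ge\lambda+C\sqrt\lambda$ and fluctuates if $\theta\le\lambda-C\sqrt\lambda$. For GHM we locate the transition to within a bounded error. It occurs at $\theta_*+O(1)$, where $\theta_*$ is given by an explicit recursion and $\lambda-\theta_*\sim\sqrt{(1-1/\kappa)\lambda\ln\lambda}$. Thus the two models have different transitions. It also follows that the sharp transition at $\kappa\theta/d=1$, established by Bello and Sivakoff for $\theta\gg\sqrt{d\ln d}$, holds whenever $\theta\to\infty$, and that this hypothesis cannot be dropped.
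\end{abstract}

\section{Introduction}
The cyclic cellular automaton \cite{BG,Fisch} and the Greenberg--Hastings model \cite{GH} are deterministic rules that imitate excitable media. We study them on the infinite tree $T_d$ in which every vertex has $d+1\ge3$ neighbors. Colors lie in $\mathbb Z_\kappa$ with $\kappa\ge3$, and $\theta\ge2$ is an integer. The CCA $(\xi_t)$ and the GHM $(\gamma_t)$ evolve by
\begin{align*}
\xi_{t+1}(v)&=\xi_t(v)+\one\big\{|\{u\sim v:\xi_t(u)=\xi_t(v)+1\}|\ge\theta\big\},\\
\gamma_{t+1}(v)&=\gamma_t(v)+\one\big\{\gamma_t(v)\ne0\text{ or }|\{u\sim v:\gamma_t(u)=1\}|\ge\theta\big\}.
\end{align*}
In GHM, color $0$ is called \emph{resting} and color $1$ \emph{excited}. The initial colors are independent and uniform. A model \emph{fixates} if each vertex changes color finitely often, and \emph{fluctuates} if each vertex changes color infinitely often. It \emph{fluctuates periodically} if each vertex advances at all but finitely many steps, so that its color eventually has period $\kappa$.

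Write
\[
\lambda=d/\kappa,\qquad \sigma^2=\lambda(1-1/\kappa).
\]
Bello and Sivakoff \cite{BS} proved that both models fixate almost surely if $\theta\ge\lambda+3\sqrt{d\ln d}$, and fluctuate periodically if $\theta-1\le\lambda-\sqrt{6\lambda\ln d}$. Our two main theorems narrow this gap. Their constants do not depend on $d$, $\kappa$ or $\theta$.

\begin{theorem}\label{thm:CCA}
There is an absolute constant $C$ such that, almost surely, CCA on $T_d$ fixates if $\theta\ge\lambda+C\sqrt\lambda$ and fluctuates periodically if $\theta\le\lambda-C\sqrt\lambda$.
\end{theorem}

For GHM, consider the recursion
\begin{equation}\label{eq:rec}
u_{-1}=u_0=0,\qquad u_{t+1}=\lambda\,\Prob\Big(\Bin\Big(d,\frac{\lambda-u_t+u_{t-1}}d\Big)<\theta\Big).
\end{equation}
Let $\theta_*=\theta_*(d,\kappa)$ be the least positive integer $\theta$ for which some $u_t$ exceeds $\lambda/2$. Markov's inequality gives $\theta_*\le2\lambda+1$. Let $\beta_*$ be the supremum of those $\beta>0$ for which the sequence $U_{-1}=U_0=0$, $U_{t+1}=\beta e^{U_t-U_{t-1}}$ is bounded.

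\begin{theorem}\label{thm:GHM}
There is an absolute constant $C$ such that, almost surely, GHM on $T_d$ fixates if $\theta\ge\theta_*+C$ and fluctuates periodically if $\theta\le\theta_*-C$. Moreover, $0.95<\beta_*\le0.96$, and as $\lambda\to\infty$, uniformly in $\kappa$,
\begin{equation}\label{eq:asymp}
\theta_*=\lambda-\sigma\sqrt{\ln\frac{\lambda}{2\pi\beta_*^2(1-1/\kappa)}+o(1)}.
\end{equation}
\end{theorem}

For fixed $\theta$, Theorem~\ref{thm:CCA} shows that a number of colors linear in $d$ forces CCA to fixate, which is the correct order. The conditions in \cite{BS} require $\kappa$ of order $d^{1+1/(\theta-2)}$ when $\theta\ge3$, and $\kappa\ge12d^3$ when $\theta=2$. We also have the following explicit bounds.

\begin{theorem}\label{thm:small}
Let $\theta\ge2$. If $\kappa\ge12d$, then CCA fixates almost surely. If $\kappa>d$ or $d\le4$, then GHM fixates almost surely.
\end{theorem}

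The case $d\le4$ answers the GHM part of \cite[Question 5.1]{BS}. (Numbering refers to the arXiv version.) The constants $C$ produced by our proofs are large, so for moderate $d$ the explicit conditions of \cite{BS} cover cases that ours do not. We do not determine the behavior of CCA inside the window $|\theta-\lambda|<C\sqrt\lambda$.

Earlier work on these models mostly concerns lattices. Fisch \cite{Fisch} determined when CCA fixates on $\mathbb Z$. Fisch, Gravner and Griffeath \cite{FGG} and Durrett and Griffeath \cite{DG} studied large thresholds and long ranges on $\mathbb Z^2$. On trees, Gravner, Lyu and Sivakoff \cite{GLS} treated $\theta=1$ and $\kappa=3$. To our knowledge, the best previous results for $\theta\ge2$ are those of \cite{BS}. They give a sharp transition at $\kappa\theta/d=1$ when $\theta\gg\sqrt{d\ln d}$ or $\kappa\ll\sqrt{d/\ln d}$. We can now remove this restriction and tell the two models apart.

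\begin{corollary}
\begin{enumerate}
\item[a)] Fix $\eps>0$. For all sufficiently large $\theta$ and all $d,\kappa$, both models almost surely fixate if $\kappa\theta/d\ge1+\eps$ and fluctuate if $\kappa\theta/d\le1-\eps$.
\item[b)] For all sufficiently large $\theta$, GHM almost surely fixates whenever $d/\kappa\le\theta+\frac12\sqrt{\theta\ln\theta}$. So for such a fixed $\theta$ its transition is not at $\kappa\theta/d=1$.
\item[c)] If $\lambda$ is large and $\lambda-\frac34\sqrt{\lambda\ln\lambda}\le\theta\le\lambda-C\sqrt\lambda$, then almost surely CCA fluctuates and GHM fixates.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $|\theta_*-\lambda|=O(1+\lambda^{2/3})$, which gives (a). Since $\sigma^2\ge2\lambda/3$, \eqref{eq:asymp} gives $\theta_*+C\le\lambda-0.8\sqrt{\lambda\ln\lambda}$ for large $\lambda$. This gives (c), and it gives (b) when $\lambda\ge\theta/2$. The rest of (b) follows from (a).
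\end{proof}

The proofs in \cite{BS} adapt the method of Balogh, Peres and Pete \cite{BPP} to find infinite subtrees whose future can be read from their initial colors. Such a subtree behaves alike under both rules, so part (c) calls for different arguments.

For CCA we bound the expected number of jumps of a vertex using the edge--vertex entropy inequality for factors of i.i.d.\ processes. This inequality is due to Bowen \cite{Bowen}, Rahman and Vir\'ag \cite{RV}, and Backhausz and Szegedy \cite{BSz}, and the counting behind it goes back to Bollob\'as \cite{Bol}; see \cite{BGH} for its history. We apply it on each interval of a dyadic partition of time, much as Fernandez de la Vega \cite{dlV} decomposes orderings of a random tournament.

For GHM we show that \eqref{eq:rec} governs the vertices that fall behind schedule. Informally, $u_t$ children of a vertex miss their turn to be excited at time $t$, and they are replaced by the $u_{t-1}$ children that missed their turn one step earlier. The pigeonhole step that ends the proof of fluctuation comes from \cite{BS}.

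Implicit constants are absolute unless stated otherwise.

\section{Proof of Fixation and Fluctuation for CCA}
Put $D=d+1$ and $\mu=\max\{2,D/\kappa\}$, and fix adjacent vertices $u,v$. We write $H$ for entropy and $I$ for mutual information. We need the entropy inequality relative to the initial coloring, so we recall the counting proof.

\begin{lemma}\label{lem:entropy}
Suppose each vertex $w$ receives a label $X(w)$ from a finite set, by an automorphism-equivariant rule that depends on $\xi_0$ within a bounded distance of $w$. If $X(w)$ determines $\xi_0(w)$, then
\[
I(X(u);X(v))\le\frac2D\big(H(X(v))-\ln\kappa\big).
\]
\end{lemma}
\begin{proof}
Take an even number $n$ of vertices with independent uniform colors, give each $D$ half-edges, and match the half-edges uniformly at random. Apply the rule wherever the relevant neighborhood is a tree, and elsewhere use any label consistent with the color. With probability tending to one, the empirical distribution of label pairs over directed edges is within $o(1)$ of the law of $(X(u),X(v))$.

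Now fix a possible empirical distribution $\nu$, with marginal $\pi$. At most $e^{nH(\pi)}$ labelings have vertex distribution $\pi$, and each agrees with the colors with probability $\kappa^{-n}$. Given such a labeling, the matching produces $\nu$ with probability
\[
\frac{\prod_a(nD\pi_a)!}{\prod_{a,b}(nD\nu_{ab})!}\cdot
\frac{\prod_{a<b}(nD\nu_{ab})!\prod_a(nD\nu_{aa}-1)!!}{(nD-1)!!}
=e^{-\frac{nD}2(2H(\pi)-H(\nu))+o(n)}.
\]
There are polynomially many $\nu$. If the inequality failed, the expected number of labelings of the kind just constructed would therefore tend to zero.
\end{proof}

We treat both halves of Theorem~\ref{thm:CCA} together. In the \emph{standing frame} let $(x_t,y_t)=(\xi_t(v),\xi_t(u))$. In the \emph{rotating frame} let $(x_t,y_t)=(\xi_t(v)-t,\xi_t(u)-t)$. Say that $x$ \emph{jumps} at $t$ if $x_{t+1}\ne x_t$. All jumps are by $+1$ in the first frame and by $-1$ in the second. Let $n_B(x)$ count the jumps at times in $B$, and let $J_t(x)=n_{[0,t)}(x)$.

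Let $P$ be the law of $(x,y)$ and $Q$ the product of its marginals; we use the same letters for expectations. The CCA rule commutes with adding a constant to all colors. Hence, under $Q$,
\begin{equation}\label{eq:shift}
y_0-x_0\text{ is uniform and independent of the jump times of $x$ and $y$.}
\end{equation}
Put $h(p)=p\ln(e/p)$, an increasing function on $[0,1]$.

\begin{lemma}\label{lem:decouple}
Suppose $\E J_T\le2$, and let $t_1,\dots,t_4\le T$. Let $\mathcal A$ be a property of the jump times in $[0,T)$ that has probability $p$. Label a trajectory by its initial color, by whether $\mathcal A$ holds and, if it does, by $J_{t_1},\dots,J_{t_4}$. Let $\phi$ be a function and $E$ an event, both determined by the labels of $x$ and $y$. If $|\phi|\le2$, $Q\phi=0$ and $L>1$, then
\begin{align}
D|P\phi|&=O\Big(\sqrt{D\,h(p)\,Q\phi^2}+h(p)\Big),\label{eq:dec1}\\
D\,P(E)\ln L&\le O(h(p))+LD\,Q(E).\label{eq:dec2}
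\end{align}
\end{lemma}
\begin{proof}
A nonnegative integer variable with mean $m$ has entropy at most $1+\ln(1+m)$, and each $J_{t_i}$ has mean at most $2/p$ given $\mathcal A$. So the label has entropy at most $\ln\kappa+O(h(p))$. By Lemma~\ref{lem:entropy}, the two labels have mutual information $I=O(h(p)/D)$.

The Gibbs variational inequality says that $Pf\le I+\ln Qe^f$ for every function $f$ of the labels. Taking $f=s\phi$ with $|s|\le1/2$ gives $sP\phi\le I+s^2Q\phi^2$, and optimizing over $s$ gives \eqref{eq:dec1}. Taking $f=(\ln L)\one_E$ gives \eqref{eq:dec2}.
\end{proof}

Let $N_t$ be the number of neighbors of $v$ with color $\xi_t(v)+1$ at time $t$. The next lemma limits the total deviation of $N_t$ over the jump times.

\begin{lemma}\label{lem:total}
In either frame, if $\E J_T\le2$, then
\[
\Big|\E\sum_{t<T:\ x\text{ jumps at }t}(N_t-D/\kappa)\Big|=O(\sqrt\mu).
\]
\end{lemma}
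\begin{proof}
In the sums below, $t$ ranges over jump times of $x$, and $s$ over jump times of $y$. For an interval $B\subseteq[0,T)$ set
\[
\chi(s,t)=\one\{y_{s+1}=x_t+1\}-\one\{y_s=x_t+1\},\qquad
R_B=\sum_{s,t\in B,\ s<t}\chi(s,t).
\]
Set also $\phi_0=\sum_{t<T}(\one\{y_0=x_t+1\}-1/\kappa)$. The expectation in the lemma equals $D\,P(\phi_0+R_{[0,T)})$.

Along successive jumps, $x_t$ runs through consecutive residues. So during any interval, the numbers of jumps from two given residues differ by at most one. Also, the sum of $\chi(s,t)$ over an interval of $s$ telescopes. Consequently
\begin{equation}\label{eq:tele}
|\phi_0|\le1,\qquad\Big|\sum_{s\in B'}\sum_{t\in B''}\chi(s,t)\Big|\le1,\qquad|R_B|\le\min\{n_B(x),n_B(y)\}
\end{equation}
for all intervals $B,B',B''$. By \eqref{eq:shift}, $Q\phi_0=0$ and $Q\phi_0^2\le Q|\phi_0|\le4/\kappa$. Thus \eqref{eq:dec1}, with $p=1$, gives $D|P\phi_0|=O(\sqrt\mu)$.

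\emph{Splitting time.} Put $m_B=\E n_B(x)$. In a nonempty interval $B=[a,b)$, choose $t_B$ so that $B^-=[a,t_B)$ and $B^+=[t_B+1,b)$ both have $m_{B^\pm}\le m_B/2$. Call the nonempty ones among $B^\pm$ the children of $B$. Starting from $[0,T)$, we obtain a finite tree. It has at most $2^j$ intervals at level $j$, each with $m_B\le2^{1-j}$.

The difference $\psi_B=R_B-R_{B^-}-R_{B^+}$ is the sum of $\chi(s,t)$ over the pairs in $B$ with $s<t_B\le t$ or $s=t_B<t$. So $|\psi_B|\le2$. Moreover, $\psi_B$ depends only on the initial colors and the values of $J$ at times $a,t_B,t_B+1,b$.

Let $k_j=2^j/\mu^4$. An interval $B$ at level $j$ is \emph{heavy} for $x$ if $n_B(x)>k_j$, and \emph{active} if it is heavy for both $x$ and $y$. Let $p_B$ be the probability that it is heavy for $x$. Ancestors of heavy intervals are heavy, and $R_{[0,T)}=0$ if $[0,T)$ is inactive, since $k_0<1$. Therefore
\begin{equation}\label{eq:split}
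R_{[0,T)}=\sum_{B\text{ active}}\psi_B+\sum_{B\text{ active}}\ \sum_{B'\text{ inactive child of }B}R_{B'}.
\end{equation}
For each $B$ we apply Lemma~\ref{lem:decouple} with the four times above, taking $\mathcal A$ to be the property that $B$ is heavy.

\emph{The first sum.} Let $\phi=\psi_B\one\{B\text{ active}\}$. By \eqref{eq:shift}, $Q\phi=0$ and $Q\phi^2\le2Q|\psi_B|\le4m_B^2/\kappa$. Markov's inequality gives $p_B\le2^{1-j}\min\{1,1/k_j\}$, so
\[
h(p_B)=O\big((j+1)2^{-j}\min\{1,\mu^42^{-j}\}\big).
\]
By \eqref{eq:dec1}, $D$ times the expectation of the first sum has absolute value
\[
O\Big(\sum_{j\ge0}\sqrt{\mu(j+1)2^{-j}}+\sum_{j\ge0}(j+1)\min\{1,\mu^42^{-j}\}\Big)=O(\sqrt\mu).
\]

\emph{The second sum.} Let $E_B$ be the event that $B$ is active and that $y_r=x_{r'}+1$ for some times $r,r'\in[a,b]$. By \eqref{eq:tele}, $B$ contributes at most $4k_j\one_{E_B}$ in absolute value, and it contributes nothing unless $k_{j+1}\ge1$. So assume $k_{j+1}\ge1$, which implies $j\ge3$ and $2^{j/2}\ge\mu$.

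Given the jump times, at most $n_B(x)+n_B(y)+1$ values of $y_0-x_0$ allow $E_B$. Hence $Q(E_B)\le3p_Bm_B/\kappa$. Since $h(p)=O(j(p+8^{-j}))$ for all $p$, \eqref{eq:dec2} with $L=2^{j/2}$ gives
\[
D\,P(E_B)=O(p_B+8^{-j}).
\]
The sum of $k_j8^{-j}$ over all intervals is at most $2$. The sum of $k_jp_B$ is the expected sum of $k_j$ over the intervals that are heavy for $x$. Each of these contains a minimal heavy interval, and the weights $k_j$ halve along ancestors. The sum is thus at most twice the sum over the minimal heavy intervals. These are disjoint, so it is at most $2J_T(x)$. The second sum therefore contributes $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CCA}]
If $\lambda\le1/12$, then the fluctuation statement is empty, and fixation follows from Theorem~\ref{thm:small}, which is proved independently in Section~\ref{sec:small}. So assume $\lambda>1/12$. Then $\mu\le24\lambda$.

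If $\theta\ge\lambda+C\sqrt\lambda$, use the standing frame, where $N_t\ge\theta$ at every jump. If $\theta\le\lambda-C\sqrt\lambda$, use the rotating frame, where $N_t<\theta$ at every jump. In either case, for large $C$, the terms in Lemma~\ref{lem:total} all have the same sign and have size at least $C\sqrt\lambda/2$. So $\E J_T\le2$ implies $\E J_T=O(1/C)$, which is at most $1$ for large $C$.

Since $J_0=0$ and $J_{T+1}\le J_T+1$, induction gives $\E J_T\le1$ for all $T$. Almost surely, then, every vertex jumps finitely often. This is fixation in the standing frame and periodic fluctuation in the rotating frame.
\end{proof}

\section{Proof of Fixation for GHM}
We first study the recursion \eqref{eq:rec} and then compare it with the dynamics. Put $\ell=\ln\lambda$ and $\eta=\sqrt\ell/\sigma$, and note that $\eta^2\lambda\ge\ell$. In this section and the next, $\lambda$ is large unless we say otherwise, and $o(1)$ is uniform in $\kappa$.

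\subsection*{The recursion}
The letters $V$ and $W$ denote nonnegative sequences that vanish at times $t\le0$. Their increments are $Y_t=V_t-V_{t-1}$ and $Z_t=W_t-W_{t-1}$. The \emph{orbit} of a function $G$ is the sequence with $W_{t+1}=G(Z_t)$. Thus $(\eta u_t)$ is the orbit of
\[
G_\theta(Z)=\eta\lambda\,\Prob\Big(\Bin\Big(d,\frac{\lambda-Z/\eta}d\Big)<\theta\Big),
\]
which increases in both $Z$ and $\theta$. We say that this orbit \emph{collapses} if it ever exceeds $\eta\lambda/2$. Put $a=(\lambda-\theta)/\sigma$, and call $\theta$ \emph{near-critical} if $|a-\sqrt\ell|\le3$.

\begin{lemma}\label{lem:binom}
If $\theta$ is near-critical, then $G_\theta$ is convex on $[-\sqrt\ell,\sqrt\ell]$, and uniformly on this interval
\[
\frac{G_\theta'}{G_\theta}=1+o(1),\qquad\frac{G_{\theta+1}}{G_\theta}=1+(1+o(1))\eta.
\]
Also $G_\theta(0)=(1+o(1))\lambda e^{-a^2/2}/(\sigma\sqrt{2\pi})$. Every $\theta$ with $0.9\le G_\theta(0)\le\ell^2$ satisfies $|a-\sqrt\ell|\le1$.
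\end{lemma}
\begin{proof}
Let $X\sim\Bin(d,p)$ with $|dp-\lambda|\le\sigma$. For $|k-\theta|\le\sigma$,
\begin{equation}\label{eq:ratio}
\frac{\Prob(X=k-1)}{\Prob(X=k)}=1-\frac{(d+1)p-k}{(d-k+1)p}=1-(1+o(1))\eta.
\end{equation}
The ratio on the left increases with $k$ over its whole range, and $\eta\sigma\to\infty$. Summing gives $\Prob(X<\theta)=(1+o(1))\Prob(X=\theta)/\eta$.

Next, $-\frac{\partial}{\partial p}\Prob(X<\theta)=\theta\Prob(X=\theta)/p$. This is proportional to $p^{\theta-1}(1-p)^{d-\theta}$, which decreases in our range of $p$. These facts give convexity and the two ratios. The de Moivre--Laplace local limit theorem gives $G_\theta(0)$. The last claim follows by evaluating near $a=\sqrt\ell\pm1$ and using monotonicity.
\end{proof}

Call an increasing function $G$ \emph{regular} on $[0,R]$ if $G(0)\ge0.95$ and, on that interval, $G$ is convex and $|G'/G-1|\le10^{-3}$. Our examples are $G_\theta$ with $0.95\le G_\theta(0)\le\ell^2$ and $R=\sqrt\ell$, and $\beta e^Z$ with $\beta\ge0.95$ and $R=\infty$.

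The recursion is not monotone in its past values. The next three lemmas substitute for monotonicity.

\begin{lemma}\label{lem:barrier}
Let $G$ be regular, let $\eps(\cdot)\ge0$ be convex, and let $0=V_0<\dots<V_T=V_{T+1}$. Suppose that $Y_t+\eps(V_t)\le R$ and $V_{t+1}\ge G(Y_t+\eps(V_t))$ for $0\le t\le T$. Let $g$ interpolate linearly between the values $g(V_t)=Y_t$, $0\le t\le T$. If $0\le w\le V_T$ and $0\le w'\le G(g(w)+\eps(w))$, then
\[
w'\le V_T\qquad\text{and}\qquad w'-w\le g(w').
\]
\end{lemma}
\begin{proof}
Interpolate $V$ linearly to real times, so that $g(V(r))=V(r)-V(r-1)$ for $r\in[0,T]$. Write $w=V(r)$ with $r\in[0,T]$. By convexity, $w'\le V(r+1)$. Hence $w'=V(r')$ for some $0\le r'\le\min\{r+1,T\}$. Then $w\ge V(r'-1)$, which is the claim.
\end{proof}

Say that the orbit $V$ of a regular $G$ \emph{turns} at $n$ if $Y_1\le\dots\le Y_n\le R$ and $Y_{n+1}<Y_n$. In that case $Y_{n+1}=G(Y_n)-G(Y_{n-1})\ge0$ and $G(Y_{n+1})\le V_{n+1}$. So Lemma~\ref{lem:barrier} applies with $\eps=0$ and $T=n+1$, or with $T=n$ if $Y_{n+1}=0$. By induction,
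\begin{equation}\label{eq:turn}
\text{every sequence with $W_{t+1}\le G(Z_t)$ for all $t\ge0$ is bounded by $V_{n+1}$.}
\end{equation}
In the other direction, put $b_t=20+4\ln(t+1)$, and say that $W$ \emph{escapes} at time $t$ if $Z_t>b_t$.

\begin{lemma}\label{lem:escape}
Let $G$ be regular.
\begin{enumerate}
\item[i)] If $Z_t=\max_{s\le t}Z_s\in(b_t,R]$ and $W_{t+1}\ge G(Z_t-1)$, then $Z_{t+1}\ge2Z_t>b_{t+1}$.
\item[ii)] Let $G=G_\theta$. Suppose $W_{t+1}\ge G(Z_t-1)$ whenever $t\le2\ell$, $1\le Z_t\le\ell^2$ and $Z_s\le\sqrt\ell$ for all $s<t$. If $W$ escapes by time $\ell$, then for some $n\le2\ell$,
\begin{equation}\label{eq:terminal}
Z_n>\ell^2,\qquad Z_{n-1}\le\ell^2,\qquad Z_s\le\sqrt\ell\quad(s\le n-2).
\end{equation}
In particular, if the orbit of $G_\theta$ escapes by time $\ell$, then it collapses.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we have $W_t\le tZ_t$ and $G(Z_t-1)\ge e^{Z_t/2}\ge e^5(t+1)Z_t$.

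For (ii), the increments double from the first escape until one of them exceeds $\sqrt\ell$. If that increment is at most $\ell^2$, the next is at least $e^{\sqrt\ell/2}-2\ell^3>\ell^2$. This gives \eqref{eq:terminal}. For the orbit, $Z_n/\eta>\sigma\ell^{3/2}$, so $W_{n+1}>\eta\lambda/2$ by Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $G$ be regular, and let $0<\delta\le R$ and $b_n\le R$. Let $\eps_t$ be nondecreasing, with $0\le\eps_t\le2^t\delta/400$. Suppose that $Y_1\le\dots\le Y_{n-1}$ and that, for all $0\le t<n$,
\[
V_{t+1}=G(Y_t+\eps_t),\qquad Z_t\le b_t,\qquad W_{t+1}\ge G(Z_t+\delta-\eps_t)\ \text{ if }Z_t\ge0.
\]
Then $Z_t\ge Y_t+2^{t-3}\delta$ for $1\le t\le n$.
\end{lemma}
\begin{proof}
Put $\Delta_t=W_t-V_t$. It suffices to show that $\Delta_1\ge\delta/2$ and $\Delta_t\ge2\Delta_{t-1}$. The first holds because $G'\ge0.94$.

Suppose the claim holds up to time $t<n$. Then $2\eps_t\le\Delta_t/50$ and $Z_t-Y_t\ge\Delta_t/2$, and
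\[
\Delta_{t+1}\ge G(Z_t-\eps_t)-G(Y_t+\eps_t).
\]
Both arguments lie in $[Y_t,R]$. We have $Y_1\ge0.95$ and $G'\ge2.4$ on $[0.95,R]$. Since $Z_1-Y_1=\Delta_1$, this gives $\Delta_2\ge2.4\cdot0.98\,\Delta_1$. For $t\ge2$ we have $Y_t\ge Y_2\ge V_1(e^{0.999V_1}-1)\ge1.5$, and $G'\ge4.2$ on $[1.5,R]$. This gives $\Delta_{t+1}\ge4.2\cdot0.48\,\Delta_t\ge2\Delta_t$.
\end{proof}

\begin{lemma}\label{lem:locate}
We have $0.95<\beta_*\le0.96$ and $G_{\theta_*}(0)\to\beta_*$. Consequently \eqref{eq:asymp} holds.
\end{lemma}
\begin{proof}
Consider the orbits of $\beta e^Z$ for $\beta\ge0.95$. An orbit that turns is bounded, by \eqref{eq:turn}. An orbit that escapes has increments that double from then on, by Lemma~\ref{lem:escape}. Both properties are open conditions on finitely many terms.

If $\beta<\beta'$, apply Lemma~\ref{lem:separate} with $\delta=\ln(\beta'/\beta)$ and $\eps_t=0$. It shows that the $\beta$-orbit turns or the $\beta'$-orbit escapes. Hence the orbit turns for every $\beta\in[0.95,\beta_*)$. For $\beta=0.95$ and $\beta=0.96$ the first increments are, to two decimals,
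\[
0.95,\ 1.51,\ 1.83,\ 1.63\qquad\text{and}\qquad0.96,\ 1.55,\ 2.00,\ 2.61,\ 5.89.
\]
In the second case the sixth increment exceeds $300$. So the first orbit turns, while the second escapes and never turns. This gives $0.95<\beta_*\le0.96$. The alternative above now also shows that the orbit escapes for every $\beta'>\beta_*$.

Fix $0.95<\beta<\beta_*<\beta'$. By Lemma~\ref{lem:binom}, we can choose thresholds $\theta^-$ and $\theta^+$ such that $G_{\theta^-}(Z)\to\beta e^Z$ and $G_{\theta^+}(Z)\to\beta'e^Z$ locally uniformly. For large $\lambda$, the orbit of $G_{\theta^-}$ turns at a bounded time and height. By \eqref{eq:turn}, no threshold $\theta\le\theta^-$ collapses. The orbit of $G_{\theta^+}$ escapes at a bounded time, so it collapses. Thus $\theta^-<\theta_*\le\theta^+$. Let $\beta,\beta'\to\beta_*$ and use the formula for $G_\theta(0)$.
\end{proof}

\subsection*{Delays}
Root $T_d$ at a vertex $\rho$. The descendants of any other vertex $u$ form a $d$-ary tree rooted at $u$. The rest of $T_d$ affects this tree only through the set of times at which the parent of $u$ is excited. We call this set the \emph{input} of $u$, and we allow it to be arbitrary. All quantities defined next depend only on the initial colors in the subtree of $u$, so they are i.i.d.\ over siblings. (Events of the form ``for some input'' are analytic sets, hence measurable after completion.)

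Congruences are modulo $\kappa$. The \emph{class} of $u$ is $c=1-\gamma_0(u)$. We say $u$ is \emph{delayed} at time $t\ge1$ if $\gamma_{t-1}(u)=\gamma_t(u)=0$. If $u$ has $k$ delays in $[1,t]$, it is excited at time $t$ exactly when $t\equiv c+k$. Its first delay occurs at a time $\equiv c$, and its second at a time $\equiv c+1$.

Let $X_s$ be the number of children of $u$ excited at time $s$ when they all receive the input $\{r\ge0:r\equiv c\}$. Define
\[
\tau=\inf\{t\ge1:t\equiv c,\ X_{t-1}<\theta\},\qquad
\tau'=\inf\{t\ge1:t\equiv c,\ X_{t-1}<\theta-1\}.
\]
The children do receive this input until $u$ is first delayed. So, under every input of $u$, its first delay lies in $[\tau,\tau']$. Let $\zeta$ be the earliest time at which some input gives $u$ a second delay. Put
\[
w_t=d\,\Prob(c\equiv t,\ \tau\le t),\quad w'_t=d\,\Prob(c\equiv t,\ \tau'\le t),\quad y_t=d\,\Prob(c\equiv t-1,\ \zeta\le t).
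\]
These vanish for $t\le0$ and are nondecreasing along residue classes. From now on $W_t=\eta w_t$, unless we say otherwise. Note that $W_1=G_\theta(0)$. Write $S_t=\{s:0\le s\le t,\ s\equiv t\}$.

The next two lemmas show that the input and the second delays have little effect.

\begin{lemma}\label{lem:input}
If $W_s\le\ell^3$ for all $s<t$, then $w_t-w'_t=O(1+W_t)$.
\end{lemma}
\begin{proof}
Condition on $c(u)\equiv t$. Then $\tau\le t$ means that $\min_{s\in S_{t-1}}X_s<\theta$, and $\tau'\le t$ means that this minimum is less than $\theta-1$.

Classify the children by the subset of $S_{t-1}$ at which they are excited. The counts are multinomial. Let $K_1$ and $K_0$ count the children with the full and the empty subset, and let $p_1,p_0$ be the corresponding probabilities. A child with $\tau\ge t$ has the full subset if its class is $t-1$, and the empty subset otherwise. The hypothesis therefore gives $p_1\ge1/(2\kappa)$ and $p_0\ge1/3$. By Chernoff's bound, outside an event of probability $1/\lambda$,
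\[
K_1\ge(1-O(\eta))dp_1,\qquad K_0+1\le(1+O(\eta))dp_0.
\]
The map $(K_1,K_0)\mapsto(K_1-1,K_0+1)$ is injective on count vectors and lowers every $X_s$, $s\in S_{t-1}$, by one. It multiplies the probability of the vector by $K_1p_0/((K_0+1)p_1)$, which is at least $1-O(\eta)$ off the exceptional event. Thus $w'_t\ge w_t-O(\eta w_t)-1$.
\end{proof}

To bound the counts $X_s$ from below, split $S_t$ into \emph{blocks}, the maximal sets on which $(\lfloor w_s\rfloor,\lfloor w_{s-1}\rfloor)$ is constant. For a block $I$ with first element $r$ and last element $s$, define two events for a child:
\begin{align*}
\Lambda_I&=\{c\equiv s,\ \tau>s\}\cup\{c\equiv s-1,\ \tau'\le r-1,\ \zeta>s\},\\
\Lambda_s&=\{c\equiv s,\ \tau>s\}\cup\{c\equiv s-1,\ \tau\le s-1\}.
\end{align*}
Let $L_I$ count the children that satisfy $\Lambda_I$. Each of them is excited at all times in $I$, under every input. We have $\Lambda_I\subseteq\Lambda_s$. Provided $W$ is at most $\ell^3$ before time $s$, Lemma~\ref{lem:input} gives
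\begin{equation}\label{eq:blocks}
d\,\Prob(\Lambda_s)=\lambda-Z_s/\eta,\qquad d\,\Prob(\Lambda_s\setminus\Lambda_I)=O(1+W_{s-1}+y_s).
\end{equation}

\begin{lemma}\label{lem:second}
Let $\theta\le\theta_1$, where $0.9\le G_{\theta_1}(0)\le\ell^2$. Suppose that $W_s\le\ell^3$ and $Z_s\le\sqrt\ell$ for all $s<t$. Put $m=\max(\{0\}\cup\{Z_s:s\in S_{t-1}\})$. Then
\[
y_t\le1+G_{\theta_1}(0)\,W_{t-1}\,e^{2m}\le\lambda^{0.1}.
\]
\end{lemma}
\begin{proof}
We use induction on $t$, and condition on $c(u)\equiv t-1$. If $\zeta(u)\le t$, then $\tau(u)\le t-1$ and $L_I<\theta$ for some block $I$ of $S_{t-1}$.

Let $N$ count the children with $c\equiv t-1$ and $\zeta\ge t$. It is binomial with mean $\lambda-y_{t-\kappa}$. Each $N-L_I$ is a sum of independent variables in $\{-1,0,1\}$. By \eqref{eq:blocks} and induction, its mean is at most $m/\eta+O(\lambda^{0.1})$ and its variance is at most $\lambda^{0.6}$. There are at most $\lambda^{0.6}$ blocks. By Bernstein's inequality, outside an event of probability $1/\lambda$, every $N-L_I$ is at most $m/\eta+\lambda^{0.4}$. Put $\theta'=\theta_1+\lceil m/\eta+\lambda^{0.4}\rceil$, which is near-critical.

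Since $\kappa\ge3$, the children counted by $N$ are never excited at times in $S_{t-2}$. These are the times that determine whether $\tau(u)\le t-1$. Given $N=n$, only the other $d-n$ children contribute, and they are i.i.d.\ with a law that does not depend on $n$. So $\Prob(\tau(u)\le t-1\mid N=n)$ is nondecreasing in $n$. The events $\{\tau(u)\le t-1\}$ and $\{N<\theta'\}$ are therefore negatively correlated. Using Lemma~\ref{lem:binom},
\[
y_t\le1+w_{t-1}\Prob(N<\theta')\le1+\frac{W_{t-1}G_{\theta_1}(0)e^{2m+1}}{\eta^2\lambda}.
\]
Finally, $\eta^2\lambda\ge\ell\ge e$.
\end{proof}

Let $x_t$ be $d$ times the probability that $u$ is excited at time $t$ for some input. Let $\hat x_t\le x_t$ be the same quantity for inputs that do not contain $t-1$. The following lemma, which is related to the first-moment argument in \cite[Section 4]{BS}, holds for all values of $\lambda$.

\begin{lemma}\label{lem:extinct}
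We have $\hat x_0=\lambda$ and
\begin{equation}\label{eq:extinct}
\hat x_{t+1}\le\min\{d,(t+1)\lambda\}\;\Prob\big(\Bin(d,\hat x_t/d)\ge\theta\big).
\end{equation}
GHM fixates almost surely if $\sum_t\hat x_t<\infty$. This holds if $\lambda(t+1)\hat x_t<1$ for some $t$.
\end{lemma}
\begin{proof}
Suppose $u$ is excited at time $t+1$ under an input that omits $t$. Then $u$ rests at time $t$, so $\gamma_0(u)\in\{0,-1,\dots,-t\}$. Since $\kappa\ge3$, it was not excited at time $t-1$. So at least $\theta$ of its children are excited at time $t$ under an input that omits $t-1$. Independence gives \eqref{eq:extinct}.

Likewise $\Prob(\gamma_{t+1}(\rho)=1)\le(d+1)\hat x_t/d$, and the Borel--Cantelli lemma applies. Finally, the binomial probability in \eqref{eq:extinct} is at most $\hat x_t^2/2$. So $r_t=\lambda(t+1)\hat x_t$ satisfies $r_{t+1}\le r_t^2$.
\end{proof}

\begin{proof}[Proof of fixation in Theorem~\ref{thm:GHM}]
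Let $\theta\ge\theta_*+C$. A vertex that is excited at time $t$ satisfies one of three conditions: $c\equiv t$ and $\tau'>t$; or $c\equiv t-1$ and $\tau\le t-1$; or $\zeta\le t-1$. So if $W_s\le\ell^3$ for $s<t$, Lemma~\ref{lem:input} gives
\begin{equation}\label{eq:xt}
x_t\le\lambda-Z_t/\eta+e_t,\qquad\text{where }0\le e_t=O\Big(1+W_t+\sum_{s<t}y_s\Big).
\end{equation}
A vertex of class $t+1$ has $\tau\le t+1$ if fewer than $\theta$ of its children can be excited at time $t$. Therefore
\begin{equation}\label{eq:lower}
W_{t+1}\ge G_\theta(Z_t-\eta e_t).
\end{equation}

We claim that \eqref{eq:terminal} holds for some $n\le2\ell$. If $W_1>\ell^2$, take $n=1$. Otherwise $G_\theta$ is regular, and Lemma~\ref{lem:second} applies with $\theta_1=\theta$. Together with \eqref{eq:lower}, it verifies the inequality required in Lemma~\ref{lem:escape}(ii), because $\eta e_t=o(1)$ at the times in question. So it suffices to show that $W$ escapes by time $n_0=\lfloor\ell\rfloor$.

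Suppose it does not. Then for $t\le n_0$ we have $W_t\le tb_t$ and, by Lemma~\ref{lem:second}, $y_t=O((t+1)^{10})$. Hence $\eta e_t\le\eps_t:=A\eta(t+1)^{11}$ for an absolute $A$. Choose an absolute $B\ge1$ such that $\delta=B\eta$ satisfies $\eps_t\le2^t\delta/400$ for all $t$. If $C\ge2B$, then Lemma~\ref{lem:binom} and \eqref{eq:lower} give
\[
W_{t+1}\ge G_{\theta_*}(Z_t+\delta-\eps_t)\qquad\text{when $t\le n_0$ and $Z_t\ge0$}.
\]

Let $V$ be the orbit of $G_{\theta_*}$, which is regular by Lemma~\ref{lem:locate}. The proof of Lemma~\ref{lem:separate} applies unchanged when $\eps_t$ is omitted from the equation for $V$. If the increments of $V$ first decrease from $Y_n$ to $Y_{n+1}$, with $n<n_0$, that lemma gives $Y_n\le b_n$. Then \eqref{eq:turn} bounds $V$ by $\ell^2$, contradicting its collapse. So $Y_1\le\dots\le Y_{n_0}$, and the lemma gives $Z_{n_0}\ge2^{n_0-3}\eta>b_{n_0}$. This contradiction proves the claim.

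At the time $n$ in \eqref{eq:terminal}, we have $W_s\le\ell^3$ and $y_s\le\lambda^{0.1}$ for all $s<n$. Since $W_n=Z_n+W_{n-1}$, \eqref{eq:xt} gives
\[
\hat x_n\le\lambda-\tfrac12\sigma\ell^{3/2}\le\theta-\sigma\ell.
\]
Bernstein's inequality and \eqref{eq:extinct} now give $\hat x_{n+1}\le\lambda^{-3}$, and Lemma~\ref{lem:extinct} gives fixation.

This proves the result for $\lambda$ above an absolute constant $\lambda_0$. For $\lambda\le\lambda_0$, \eqref{eq:extinct} gives $2\lambda\hat x_1\le2\lambda^{\theta+2}/\theta!$. This is less than $1$ for all $\theta\ge C$ once $C$ is enlarged.
\end{proof}

\section{Proof of Fluctuation for GHM}
We now need an upper bound on $W_{t+1}$. The difficulty is that a vertex is tested once in every $\kappa$ steps, and it is delayed if it fails any one test. We show that the earlier tests cost little as long as $(W_s,Z_s)$ stays below a curve of positive slope.

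\begin{lemma}\label{lem:step}
There is an absolute constant $A_1$ with the following property. Let $\theta\le\theta_0$, where $0.95\le G_{\theta_0}(0)\le1$. Let $M\le\ell^2$, and let $g$ be continuous and piecewise linear on $[0,M]$, with
\begin{equation}\label{eq:g}
g(0)=0,\qquad g'(w)\ge\frac1{1+50w},\qquad g(w)\le25+4\ln(1+w).
\end{equation}
If $W_s\le M$ and $Z_s\le g(W_s)$ for all $s\le t$, then
\[
W_{t+1}\le G_{\theta_0}\big(g(W_t)+A_1\eta(1+W_t)^{18}\big).
\]
\end{lemma}
\begin{proof}
Put $q=(1+W_t)^9$, so that $\eta q^2=o(1)$. For $s\in S_t$ put $\delta_s=(g(W_t)-Z_s)/\eta$. Since $W_s\le W_t$, \eqref{eq:g} gives $\delta_s\ge(w_t-w_s)/(1+50W_t)\ge0$. Also $w_{s-1}=w_s-g(W_t)/\eta+\delta_s$. Hence
\begin{equation}\label{eq:corner}
|w_s-w_t|+|w_{s-1}-(w_t-g(W_t)/\eta)|=O(q\delta_s),\qquad W_{s-1}\le W_t+\eta\delta_s.
\end{equation}
Lemma~\ref{lem:second} applies to $y_s$ with $m\le g(W_{s-1})$. So the error in \eqref{eq:blocks} is $O((1+W_{s-1})^9)$. By \eqref{eq:corner}, the mean value theorem and $\eta M^8=o(1)$, this error is at most $O(q)+\delta_s/4$.

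Choose $s_*\in S_t$ to minimize $\delta_s$. The probability space has no atoms, so there is an event $\Lambda_*\subseteq\Lambda_{s_*}$ with $d\,\Prob(\Lambda_*)=\lambda-g(W_t)/\eta$. Let $L_*$ count the children that satisfy it. For a block $I$ of $S_t$ with last element $s$, write $\delta_I=\delta_s$. Then \eqref{eq:blocks} and \eqref{eq:corner} give
\[
d\,\Prob(\Lambda_I)-d\,\Prob(\Lambda_*)\ge\tfrac34\delta_I-O(q),\qquad
d\,\Prob(\Lambda_I\,\triangle\,\Lambda_*)=O(q(1+\delta_I)).
\]

Condition on the set of children that satisfy $\Lambda_*$, and suppose $\theta_0\le L_*\le\lambda+5\sigma\sqrt\ell$. The conditioning multiplies the expected numbers of children in $\Lambda_I\setminus\Lambda_*$ and in $\Lambda_*\setminus\Lambda_I$ by factors $1+O(\eta)$. So $L_I-L_*$ is a sum of independent variables in $\{-1,0,1\}$, with mean at least $\delta_I/2-O(q)$ and variance $O(q(1+\delta_I))$. By Bernstein's inequality there are absolute $A,\alpha>0$ such that
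\[
\Prob(L_I\le L_*-k\mid L_*)\le e^{-\alpha(k+\delta_I)/q}\qquad\text{for }k\ge Aq.
\]
The coordinates $w_s$ and $w_{s-1}$ are monotone on $S_t$. So by \eqref{eq:corner}, only $O(q(1+z))$ blocks have $\delta_I\le z$. Summing over blocks,
\[
\Prob\big(\min_IL_I\le L_*-k\mid L_*\big)=O(q^2e^{-\alpha k/q})\qquad\text{for }k\ge Aq.
\]

Let $k_0=\lceil A'q^2\rceil$, where $A'$ is a large absolute constant. By \eqref{eq:ratio} and the monotonicity of the ratio there, $\Prob(L_*=\theta_0+k)\le e^{2\eta k}\Prob(L_*=\theta_0+k_0)$ for $k\ge k_0$. Also $\Prob(L_*>\lambda+5\sigma\sqrt\ell)\le\lambda^{-2}$. Therefore
\begin{align*}
\Prob\big(\min_IL_I<\theta_0\big)
&\le\Prob(L_*<\theta_0+k_0)+\Prob(L_*=\theta_0+k_0)\sum_{k\ge k_0}O\big(q^2e^{(2\eta-\alpha/q)k}\big)+\lambda^{-2}\\
&\le\Prob(L_*\le\theta_0+k_0)+\lambda^{-2}.
\end{align*}
A vertex of class $t+1$ with $\tau\le t+1$ has $\min_IL_I<\theta_0$. Thus $W_{t+1}\le G_{\theta_0+k_0+1}(g(W_t))+\eta/\lambda$, and Lemma~\ref{lem:binom} finishes the proof.
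\end{proof}

\begin{proof}[Proof of fluctuation in Theorem~\ref{thm:GHM}]
Put $\eps(w)=A_1\eta(1+w)^{18}$ and $\eps_t=A_1\eta\,(25(t+1)^2)^{18}$. Choose an absolute $B\ge1$ such that $\delta=B\eta$ satisfies $\eps_t\le2^t\delta/400$ for all $t$. Take an integer $C\ge2B+1$, and let $\theta\le\theta_0:=\theta_*-C$ and $G=G_{\theta_0}$. By Lemmas~\ref{lem:binom} and~\ref{lem:locate}, $G$ is regular, $G(0)\le1$, and $G_{\theta_*-1}(Z)\ge G(Z+\delta)$ for $0\le Z\le\sqrt\ell-1$.

\emph{Constructing the curve.} Define $V_{t+1}=G(Y_t+\eps_t)$. Put $\varsigma_t=1/(50V_t)$, and let $n\ge1$ be the first index with $Y_{n+1}<(1+\varsigma_n)Y_n$. The orbit of $G_{\theta_*-1}$ does not collapse, so it does not escape by time $\ell$. Comparing $V$ with this orbit in Lemma~\ref{lem:separate} gives $n<\ell$ and $Y_t\le b_t$ for $t\le n$.

Keep $V_0,\dots,V_n$, redefine
\[
Y_{n+1}=(1+\varsigma_n)Y_n,\qquad Y_{n+2}=(1+\varsigma_n)^2Y_n,
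\]
and put $T=n+2$ and $V_{T+1}=V_T$. Then $G(Y_n+\eps_n)\le V_{n+1}\le3V_n$. Since $1/(50n)\le\varsigma_nY_n\le1/50$, we have $\eps_T=o(\varsigma_nY_n)$, and
\[
G(Y_T+\eps_T)\le V_{n+1}e^{3\varsigma_nY_n}\le V_{n+1}(1+4\varsigma_nY_n)\le V_{n+1}+Y_n\le V_T.
\]
So $V_{t+1}\ge G(Y_t+\eps_t)$ for all $0\le t\le T$. Moreover $Y_t\le b_t+1$, which gives $1+V_t\le25(t+1)^2$ and hence $\eps(V_t)\le\eps_t$. The hypotheses of Lemma~\ref{lem:barrier} therefore hold.

Let $g$ be the resulting function and $M=V_T\le\ell^2$. On $[V_t,V_{t+1}]$ the slope of $g$ is $1-Y_t/Y_{t+1}\ge1/(1+50V_t)$. The upper bound in \eqref{eq:g} follows from $Y_t\le b_t+1$ and $V_t\ge0.95t$. Thus $g$ satisfies \eqref{eq:g}.

\emph{Removing infinite sequences of delays.} By Lemmas~\ref{lem:step} and~\ref{lem:barrier} and induction, $W_t\le M$ and $Z_t\le g(W_t)$ for all $t$. Lemma~\ref{lem:second} then gives $y_t\le\lambda^{0.1}$ for all $t$, so $\Prob(\zeta<\infty)\le\lambda^{-0.9}$. Let $p\le\lambda^{-0.9}$ be the probability that some input delays $u$ infinitely often.

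Suppose more than $\kappa(\theta-1)$ children of $u$ have finitely many delays. Then some $\theta$ of them are eventually excited together at all times in one residue class $j$. So $u$ is eventually never delayed at times $\equiv j+1$. Successive delays of $u$ occur in successive residue classes, so $u$ has finitely many delays.

It follows that if $u$ is delayed infinitely often, then so are at least $k=d-\kappa(\theta-1)\ge\kappa\sqrt\lambda$ of its children. Counting triples of children,
\[
p\le\binom d3p^3\Big/\binom k3\le8\lambda^{3/2}p^3.
\]
Together with $p\le\lambda^{-0.9}$, this forces $p=0$. So almost surely every vertex other than $\rho$ has finitely many delays, and by symmetry so does $\rho$.

This proves the result for $\lambda$ above an absolute constant $\lambda_0$. For $\lambda\le\lambda_0$ the statement is empty once $C\ge2\lambda_0+1$.
\end{proof}

\section{Fixation for smaller $\theta$}\label{sec:small}
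Here we prove Theorem~\ref{thm:small}. No lower bound on $\lambda$ is assumed.

\subsection*{Fixation for CCA}
Assume $\lambda\le1/12$. An \emph{input} of $u$ is now an arbitrary sequence of colors for its parent. Let $\mathcal C_n(u)$ be the set of colors $c$ such that, for some input, $u$ has color $c$ at a time $t\le n$ and the input does not equal $c$ before time $t$. A multiset of colors is \emph{$n$-covered} at $u$ if each color belongs to $\mathcal C_n(w)$ for at least as many children $w$ as its multiplicity.

\begin{lemma}\label{lem:cover}
A fixed multiset of size $m$ is $n$-covered with probability at most $3^{-m}$.
\end{lemma}
\begin{proof}
By symmetry of the colors, for every $c$,
\[
M_n:=\lambda\,\E\big[|\mathcal C_n|3^{|\mathcal C_n|}\big]=d\,\E\big[\one\{c\in\mathcal C_n\}3^{|\mathcal C_n|}\big].
\]
We first show that $M_n\le1$ implies the bound, for any number of children up to $d$. Use induction on $m$. If the multiset is covered and contains $c$, then some child $w$ has $c\in\mathcal C_n(w)$. The other children cover a smaller multiset, of size at least $m-|\mathcal C_n(w)|$. A union bound over $w$ gives probability at most $3^{-m}M_n$.

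We have $M_0=3\lambda\le1$. Suppose $M_n\le1$. When $u$ enters a color $c$ for the first time, by time $n+1$, at least one child has that color, and $c$ lies in the set $\mathcal C_n$ of that child. If the input has avoided $c$ so far, there are at least two such children.

Hence, if $|\mathcal C_{n+1}(u)|\ge k+1\ge2$, there are $1\le i_1<\dots<i_k<\kappa$ such that the following multiset is $n$-covered: one copy of each of $\xi_0(u)+1,\dots,\xi_0(u)+i_k$, and a second copy of each $\xi_0(u)+i_j$. So
\[
\Prob(|\mathcal C_{n+1}|\ge k+1)\le\sum_{1\le i_1<\dots<i_k}3^{-i_k-k}=6^{-k}.
\]
This gives $M_{n+1}\le\lambda\sum_{k\ge0}(k+1)3^{k+1}6^{-k}=12\lambda\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small} for CCA]
Let $p$ be the probability that some input makes $u$ change color infinitely often. On this event the $\kappa-1$ colors other than $\xi_0(u)$ are $n$-covered for all large $n$. So $p\le3^{1-\kappa}$.

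Fix such an input. Since $d<\kappa$, some color is not the final color of any fixating child. Thus every fluctuating vertex has a fluctuating child. Let $v$ be one for $u$.

Suppose that $u$ and $v$ each have exactly one fluctuating child. Since $\kappa\ge2d+3$, there are three colors that are not final colors of children of $u$ or $v$. At late times, $u$ can enter one of these colors only while $v$ has it, and conversely. If at some late time neither vertex has such a color, then neither ever has it again, which is impossible. So all three colors are present on two vertices at once, a contradiction.

Therefore $u$ or one of its children has two fluctuating children. By independence, $p\le(d+1)\binom d2p^2\le d^3p^2$. Since $d^33^{1-\kappa}<1$, we get $p=0$. By symmetry, every vertex of $T_d$ fixates almost surely.
\end{proof}

\subsection*{Fixation for GHM}
\begin{proof}[Proof of Theorem~\ref{thm:small} for GHM]
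If $\kappa>d$, then $\lambda\hat x_0=\lambda^2<1$, and Lemma~\ref{lem:extinct} applies. If $d\le4$, then \eqref{eq:extinct} shows that $p_t=\hat x_t/d$ satisfies
\[
p_1\le\tfrac13\Prob(\Bin(4,\tfrac13)\ge2)=\tfrac{11}{81}<\tfrac16,\qquad p_{t+1}\le6p_t^2.
\]
So $\sum_t\hat x_t<\infty$.
\end{proof}

\section{Open questions}
The main case left open is the interior of the CCA window. We have not shown that its width is necessarily of order $\sqrt\lambda$. This would follow from a positive answer to the next question, which is related to \cite[Question 5.3]{BS}.

\begin{question}
Is there an interval of values of $(\theta-\lambda)/\sigma$ on which, for large $\lambda$, CCA neither fixates nor fluctuates periodically?
\end{question}

For GHM, only boundedly many thresholds remain undecided for each $d$ and $\kappa$.

\begin{question}
Does GHM pass from periodic fluctuation to fixation at a single value of $\theta$?
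\end{question}

When $\theta$ is a small fixed integer, our theorems locate the transitions only up to constant factors.

\begin{question}
For fixed $\theta$ and $\kappa\to\infty$, does each model have a sharp critical value of $d/\kappa$?
\end{question}

\end{document}
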